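\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\im}{Im}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Rate-Distortion Function of the Gaussian Kaspi Problem with Non-Degraded Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rate-distortion function of a Gaussian source described to two decoders whose jointly Gaussian side information is arbitrary and is available, wholly or partly, at the encoder. The result covers vector sources when the encoder knows the side information of both decoders, and scalar sources when it knows any part of either. The converse rests on a new extremal inequality. We prove it by splitting a Karush-Kuhn-Tucker multiplier along the subspaces that the decoders cannot observe and letting the pieces direct a perturbation of the side information. For a fully informed encoder we also obtain a convex program, an explicit scalar formula, and an extension to any number of decoders with tree-structured side information.
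\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{ource} coding with one message and two differently informed decoders goes back to Heegard and Berger \cite{HB} and Kaspi \cite{Kaspi}. Kaspi also considered an encoder that sees the side information. For a Gaussian source and a single decoder this knowledge is worthless, but with two decoders it can lower the rate. Perron, Diggavi and Telatar \cite{PDT1,PDT2} studied an encoder that knows the side information of both decoders. They gave inner and outer bounds and showed that these meet for a scalar Gaussian source with physically degraded side information. Timo, Grant and Kramer \cite{TGK} solved the Gaussian complementary case, in which each decoder wants what the other one knows. Sun and Jafar \cite{SJ} solved the lossless linear analogue over finite fields. An informed encoder can also be viewed as an uninformed encoder of a larger vector source. For non-degraded vector Gaussian sources the strongest results known to us are those of Watanabe \cite{Wat} and of Unal and Wagner \cite{UW}. They impose structure on the source or on the distortion constraints. They also require the conditional covariance of the source at each decoder to be invertible, which excludes an informed encoder.

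To our knowledge, the problem has therefore remained open even for a scalar source $X$ with side information $Y_i=X+N_i$ and independent noises. We settle it for all jointly Gaussian vectors and all distortion levels when the encoder knows both $Y_1$ and $Y_2$. For a scalar source we also settle it when the encoder knows only one of them, or any part of each.

The method comes from the work of Xu and Wang on the vector Gaussian CEO problem \cite{XW}. They read a subspace decomposition off the Karush-Kuhn-Tucker (KKT) conditions of a non-convex Gaussian problem and then run a perturbation argument subspace by subspace. In doing so they combine the distortion projection of Rahman and Wagner \cite{RW} with the perturbation method of \cite{LV,WC}. We borrow this plan but use none of the theorems of \cite{XW}. Two things change. Our decomposition uses shorted operators in place of eigenspaces. Also, one of our paths is not monotone: it takes some side information away from a decoder while giving it other side information. The intermediate point on that path plays the role of the enhanced channel of \cite{WSS}.

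Section II gives the model and the results, and Section III collects the tools. Section IV decomposes the KKT multiplier. Section V proves the extremal inequality and the converse. Section VI treats the fully informed encoder in more detail, and Section VII concludes.

\section{Problem Statement and the Main Results}

Let $\{(Z(t),Y_1(t),Y_2(t))\}$ be i.i.d., zero-mean and jointly Gaussian. The vector $Z\in\mathbb{R}^m$ is everything the encoder observes, namely the source together with any side information available to it. Redundant coordinates are removed, so that $K=\cov(Z)\succ0$. The encoder sends a message $M=f(Z^n)$ from a finite set $\mathcal{M}$. Decoder $i$ observes $(M,Y_i^n)$ and has error matrix
\[
Q_i=\frac1n\sum_{t=1}^n\cov(Z(t)\mid M,Y_i^n).
\]
Here $\cov(\cdot\mid\cdot)$ is the error covariance of the conditional mean.

As in \cite{UW}, a distortion criterion is a linear map $\Gamma_i$ that preserves positive semidefiniteness. Examples are the identity, a principal submatrix, and the trace of a submatrix. Given $D_i\succ0$, a rate $R$ is achievable if for every $\epsilon>0$ some code has $\frac1n\log|\mathcal{M}|\le R+\epsilon$ and $\Gamma_i(Q_i)\preceq D_i+\epsilon I$ for each $i$. The least achievable rate is $R(D)$. Logarithms are natural.

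Put $K_i=\cov(Z\mid Y_i)$, $\cV_i=\im K_i$ and $\cV_0=\cV_1\cap\cV_2$. After an invertible change of coordinates,
\[
Z=(Z_0,S_1,S_2,S_0),
\]
where $\cV_0$, $\cV_1$ and $\cV_2$ are the coordinate subspaces of $Z_0$, $(Z_0,S_2)$ and $(Z_0,S_1)$. Thus decoder $i$ knows $S_i$ and $S_0$ exactly. We consider two cases:
\begin{enumerate}
\item[(a)] $Y_1$ and $Y_2$ are functions of $Z$;
\item[(b)] $\dim\cV_0\le1$.
\end{enumerate}
Case (a) is the fully informed encoder. Case (b) holds whenever $Z$ consists of a scalar source and linear functions of $Y_1$ and of $Y_2$. In both cases we can, and do, number the decoders so that
\begin{equation}\label{eq:label}
\cov(Z\mid Y_1,S_2)\preceq\cov(Z\mid Y_2,S_1).
\end{equation}
In case (a) the two sides are equal.

For $\Sigma,B\succeq0$ write $\Sigma\circ B=\Sigma(I+B\Sigma)^{-1}$. This is what remains of an error matrix $\Sigma$ after $B^{1/2}Z$ is observed in standard Gaussian noise. For $B,B'\succeq0$ define
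\[
C_i=K_i\circ B,\qquad E_1=C_1\circ B',\qquad E_2=C_2,
\]
\[
\rho_i=\tfrac12\log|I+BK_i|+\tfrac12\log|I+B'C_1|,\qquad i=1,2,
\]
and
\begin{equation}\label{eq:RG}
R^G(D)=\min\big\{\max(\rho_1,\rho_2):\ B,B'\succeq0,\ \Gamma_i(E_i)\preceq D_i,\ i=1,2\big\}.
\end{equation}

For auxiliaries $(W,U)$ that are independent of $(Y_1,Y_2)$ given $Z$, the Heegard-Berger scheme achieves the rate $\max_iI(Z;W|Y_i)+I(Z;U|W,Y_1)$. Decoder 1 recovers $(W,U)$ and decoder 2 recovers $W$. See \cite{HB,TCG}, and \cite{UW} for Gaussian vectors. Taking $W$ and $U$ to be noisy observations of $B^{1/2}Z$ and $B'^{1/2}Z$ gives $R(D)\le R^G(D)$. Our main result is the reverse inequality.

\begin{theorem}\label{thm:main}
In cases (a) and (b), $R(D)=R^G(D)$ for all $\Gamma_1,\Gamma_2$ and all $D_1,D_2\succ0$.
\end{theorem}

For a fully informed encoder more can be said. Suppose there are $L$ decoders, and decoder $k$ observes the coordinates of $Z$ outside a set $V_k\subseteq\{1,\dots,m\}$. Let $K_k$ be its conditional covariance. Call the pattern \emph{tree-structured} if, for each $k$, the sets $V_k\cap V_1,\dots,V_k\cap V_L$ are totally ordered by inclusion. Every instance of case (a) has this form in the coordinates above. So do physically degraded chains, and patterns in which all pairwise intersections coincide.

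\begin{theorem}\label{thm:tree}
For a tree-structured pattern,
\begin{equation}\label{eq:tree}
R(D)=\min\Big\{\max_k\tfrac12\log|I+BK_k|:\ B\succeq0,\ \Gamma_k(K_k\circ B)\preceq D_k\text{ for all }k\Big\},
\end{equation}
and this is also the value of the convex program \eqref{eq:convex} below. For every other pattern, \eqref{eq:tree} fails for some source and some distortion constraints.
\end{theorem}

\begin{corollary}\label{cor:scalar}
Let $X$ be scalar, let the encoder know $(X,Y_1,Y_2)$, and let decoder $i$ reproduce $X$ with mean squared error $d_i>0$. Put $\sigma^2=\var(X|Y_1,Y_2)$, assumed positive, and $a_i=\var(X|Y_i)-\sigma^2$. Then $R(d_1,d_2)$ is the minimum of $\frac12\log\frac1{pq}$ over $p,q\in(0,1]$ subject to
\begin{equation}\label{eq:scalar}
p\sigma^2+\Big(\sqrt{qa_i}-\sigma\sqrt{(1-p)(1-q)}\Big)_+^2\le d_i,\qquad i=1,2.
\end{equation}
\end{corollary}

\section{Mathematical Preliminaries}

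Write $\ip{A}{\Delta}=\tr(A\Delta)$, and let $A^+$ be the pseudo-inverse. A symmetric matrix is \emph{supported on} $\cV$ if its image lies in $\cV$.

For $A\succeq0$ and a coordinate subspace $\cV$, the \emph{shorted operator} $[A]_{\cV}$ is the largest positive semidefinite matrix below $A$ that is supported on $\cV$ \cite{And}. Its quadratic form is obtained by minimizing that of $A$ over the coordinates outside $\cV$. If $\cV\subseteq\im A$, then $[A]_\cV^+$ is the $\cV$-block of $A^+$. We abbreviate $[A]_{\cV_0}$ to $[A]$. In this notation \eqref{eq:label} reads $[K_1]\preceq[K_2]$.

\begin{lemma}\label{lem:circ}
The map $\Sigma\mapsto\Sigma\circ B$ is a concave bijection from $\{0\preceq\Sigma\preceq K\}$ onto $\{0\preceq C\preceq K\circ B\}$. Both the map and its inverse preserve order and images. If $\Pi$ is the orthogonal projection onto $\im\Sigma$, then $(\Sigma\circ B)^+=\Sigma^++\Pi B\Pi$. Moreover, $(\Sigma\circ B)\circ B'=\Sigma\circ(B+B')$ and
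\[
|I+(B+B')\Sigma|=|I+B\Sigma|\,|I+B'(\Sigma\circ B)|.
\]
\end{lemma}
\begin{proof}
With $C=\Sigma\circ B$, completing the square gives
\begin{align*}
u^TCu&=\min_v\big\{(u-B^{1/2}v)^T\Sigma(u-B^{1/2}v)+|v|^2\big\},\\
u^T\Sigma u&=\max_v\big\{(u+B^{1/2}v)^TC(u+B^{1/2}v)-|v|^2\big\}.
\end{align*}
These formulas give concavity and monotonicity in both directions. The remaining claims are direct calculations on $\im\Sigma$.
\end{proof}

Now fix a code. For $0\preceq\Sigma\preceq K$, let $Y$ be memoryless Gaussian side information with $\cov(Z|Y)=\Sigma$, and set
\[
\varphi(\Sigma)=\frac1nH(M\mid Y^n),\qquad Q(\Sigma)=\frac1n\sum_t\cov(Z(t)\mid M,Y^n).
\]
Both depend on $Y$ only through $\Sigma$, and $0\preceq Q(\Sigma)\preceq\Sigma$. To compare the code with the Gaussian test channel $B$, we use the variable $C=\Sigma\circ B$ and define
\[
g_B(C)=2\varphi(\Sigma)-\log|I+B\Sigma|,\qquad F_B(C)=C^+\big(C-Q(\Sigma)\big)C^+.
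\]
Note that $g_B(0)=0$. The next two lemmas are forms of de Bruijn's identity and of the Fisher information inequality that allow singular matrices. The first part of Lemma \ref{lem:mono} is closely related to the variance-drop lemma of \cite{UW}. Both proofs are in the Appendix.

\begin{lemma}\label{lem:der}
The function $g_B$ is continuous. Along a segment $C_t=(1-t)P+tP'$ in its domain,
\[
\frac{d}{dt}g_B(C_t)=\ip{F_B(C_t)}{P'-P},\qquad 0<t<1.
\]
\end{lemma}

\begin{lemma}\label{lem:mono}
Let $\Delta\succeq0$ be supported on $\im C$.
\begin{enumerate}
\item If $C\preceq\bar C\preceq K\circ B$, then $\ip{F_B(C)}{\Delta}\ge\ip{F_B(\bar C)}{\Delta}$.
\item If $\Delta B'=0$, then $\ip{F_{B+B'}(C\circ B')}{\Delta}=\ip{F_B(C)}{\Delta}$.
\item If $\Delta B=0$, then $\ip{F_B(C)}{\Delta}\ge0$.
\end{enumerate}
\end{lemma}

\section{Properties of $R^G(D)$}

\subsection{KKT Conditions}

Let $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2=1$, and let $\Lambda_1,\Lambda_2\succeq0$. The Lagrangian associated with \eqref{eq:RG} is
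\[
\cL(B,B')=\sum_{i=1}^2\Big(\lambda_i\rho_i+\tfrac12\ip{\Lambda_i}{E_i}\Big).
\]
It is not convex in general. Put $T_i=E_i\Lambda_iE_i$. The differentials with respect to $B$ of $\log|I+B\Sigma|$ and of $C=\Sigma\circ B$ are $\ip{C}{dB}$ and $-C\,dB\,C$. Hence the gradients of $2\cL$ in $B'$ and in $B$ are
\begin{equation}\label{eq:grad}
\Psi'=E_1-T_1,\qquad \Psi=\lambda_2(C_2-C_1)+\Psi'-T_2.
\end{equation}
We call $(B,B')$ a \emph{KKT point} if
\begin{equation}\label{eq:kkt}
\Psi'\succeq0,\qquad\Psi'B'=0,\qquad\Psi\succeq0,\qquad\Psi B=0.
\end{equation}
Section V-C produces the KKT points that we need without any constraint qualification.

\subsection{Decomposition of the Multiplier}

The multiplier $\Psi$ is a sum of two matrices supported on $\cV_1$ and on $\cV_2$, but neither need be positive semidefinite. The next theorem corrects this by moving a term supported on $\cV_0$ from one to the other. Its first step is the two-clique case of the decomposition in \cite{AHMR}.

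\begin{theorem}\label{thm:split}
In cases (a) and (b), at every KKT point there are matrices $G$ and $A$, supported on $\cV_0$, such that
\begin{equation}\label{eq:order}
0\preceq G\preceq\Psi',\qquad G\preceq A\preceq C_2,
\end{equation}
and such that
\[
\Psi_1=\lambda_2(A-C_1)+\Psi'-G,\qquad \Psi_2=\lambda_2(C_2-A)+G-T_2
\]
satisfy $\Psi_i\succeq0$ and $\Psi_iB=0$. Each $\Psi_i$ is supported on $\cV_i$.
\end{theorem}

\begin{proof}
Write $\Psi=\Phi_1+\Phi_2$, where $\Phi_1=\Psi'-\lambda_2C_1$ and $\Phi_2=\lambda_2C_2-T_2$. As quadratic forms, $\Phi_1$ depends only on $(z_0,s_2)$ and $\Phi_2$ only on $(z_0,s_1)$. Since $\Psi\succeq0$, the function
\[
H(z_0)=-\inf_{s_2}\Phi_1(z_0,s_2)
\]
is finite. It is therefore a quadratic form, which we regard as a matrix supported on $\cV_0$. It satisfies
\begin{equation}\label{eq:H}
\Phi_1+H\succeq0,\qquad\Phi_2-H\succeq0.
\end{equation}

By Lemma \ref{lem:circ}, $[C_i]^+$ is the $\cV_0$-block of $K_i^++B$. So \eqref{eq:label} gives $[C_1]\preceq[C_2]$, with equality in case (a). Since $0\preceq\Psi'\preceq E_1\preceq C_1$, we have
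\begin{equation}\label{eq:chain}
0\preceq[\Psi']\preceq[C_1]\preceq[C_2].
\end{equation}
By \eqref{eq:H}, $H\preceq\lambda_2C_2$ and $\Psi'\succeq\lambda_2C_1-H$. Minimizing over the coordinates outside $\cV_0$ yields
\begin{equation}\label{eq:two}
0\preceq\lambda_2[C_2]-H,\qquad\lambda_2[C_1]-H\preceq[\Psi'].
\end{equation}

We claim that some $G$ supported on $\cV_0$ satisfies
\begin{equation}\label{eq:interp}
0\preceq G\preceq[\Psi'],\qquad\lambda_2[C_1]-H\preceq G\preceq\lambda_2[C_2]-H.
\end{equation}
In case (a), take $G=\lambda_2[C_1]-H=\lambda_2[C_2]-H$ and use \eqref{eq:two}. In case (b), all these matrices are numbers. By \eqref{eq:chain} and \eqref{eq:two}, each lower bound in \eqref{eq:interp} is at most each upper bound, so the smaller upper bound will do.

Set $A=(H+G)/\lambda_2$. Then $[C_1]\preceq A\preceq[C_2]$, and \eqref{eq:order} follows from \eqref{eq:chain} and \eqref{eq:interp}. Also $\Psi_1=\Phi_1+H$ and $\Psi_2=\Phi_2-H$, which are positive semidefinite by \eqref{eq:H} and have the stated supports. Finally, $0\preceq\Psi_i\preceq\Psi$ and $\Psi B=0$ imply $\Psi_iB=0$.
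\end{proof}

\section{Converse}

\subsection{Extremal Inequality}

\begin{theorem}\label{thm:ext}
In cases (a) and (b), let $(B,B')$ be a KKT point for the weights $(\lambda_i,\Lambda_i)$. Then every code, of any block length, satisfies
\begin{equation}\label{eq:ext}
\sum_{i=1}^2\Big(\frac{\lambda_i}{n}H(M\mid Y_i^n)+\tfrac12\ip{\Lambda_i}{Q_i}\Big)\ge\cL(B,B').
\end{equation}
\end{theorem}

\begin{proof}
Abbreviate $g=g_B$, $F=F_B$, $\tilde g=g_{B+B'}$ and $\tilde F=F_{B+B'}$. By Lemma \ref{lem:circ},
\[
2\sum_i\lambda_i\big(\varphi(K_i)-\rho_i\big)=\tilde g(E_1)+\lambda_2\big(g(C_2)-g(C_1)\big).
\]
Moreover, $E_1-Q_1=E_1\tilde F(E_1)E_1$ and $E_2-Q_2=C_2F(C_2)C_2$. So \eqref{eq:ext} is equivalent to
\begin{equation}\label{eq:goal}
\tilde g(E_1)+\lambda_2\big(g(C_2)-g(C_1)\big)\ge\ip{\tilde F(E_1)}{T_1}+\ip{F(C_2)}{T_2}.
\end{equation}

Take $G$ and $A$ from Theorem \ref{thm:split}. For $t\in[0,1]$ define
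\[
E(t)=(1-t)G+tE_1,\qquad C(t)=(1-t)A+tC_1,\qquad A(t)=(1-t)A+tC_2,
\]
and consider the functional
\[
\Omega(t)=\tilde g(E(t))-\lambda_2\,g(C(t))+g(tG)+\lambda_2\,g(A(t)).
\]
All arguments lie in the relevant domains, because $G\preceq\Psi'\preceq E_1$ and $G\preceq A\preceq C_2$. The direction $C_1-A$ of the second path may be indefinite.

From $0\preceq G\preceq\Psi'$ and $\Psi'B'=0$ we get $GB'=0$. Thus $G\circ B'=G$ and $\tilde g(G)=g(G)$. It follows that $\Omega(1)-\Omega(0)$ is the left side of \eqref{eq:goal}. Since $\Omega$ is continuous on $[0,1]$, Lemma \ref{lem:path} below completes the proof.
\end{proof}

\subsection{The Derivative of the Functional}

\begin{lemma}\label{lem:path}
For $0<t<1$, $\ \Omega'(t)\ge\ip{\tilde F(E_1)}{T_1}+\ip{F(C_2)}{T_2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:grad}, $E_1-G=T_1+(\Psi'-G)$. Lemma \ref{lem:der} gives $\Omega'(t)=I_1+\dots+I_5$, where
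\begin{align*}
I_1&=\ip{\tilde F(E(t))}{T_1}, & I_2&=\ip{\tilde F(E(t))}{\Psi'-G}, & I_3&=\lambda_2\ip{F(C(t))}{A-C_1},\\
I_4&=\ip{F(tG)}{G}, & I_5&=\lambda_2\ip{F(A(t))}{C_2-A}.
\end{align*}
The matrices $E(t)$ and $C(t)$ have image $\cV_1$, and $A(t)$ has image $\cV_2$. So the support condition of Lemma \ref{lem:mono} holds each time we use it.

\emph{The term $I_1$.} Since $E(t)\preceq E_1$, part 1 of Lemma \ref{lem:mono} gives
\[
I_1\ge\ip{\tilde F(E_1)}{T_1}.
\]

\emph{The terms $I_2$ and $I_3$.} Define $\hat C$ by $\hat C\circ B'=E(t)$. By concavity,
\[
\big((1-t)G+tC_1\big)\circ B'\succeq(1-t)G+tE_1=E(t).
\]
The inverse map preserves order and $G\preceq A$, so
\[
\hat C\preceq(1-t)G+tC_1\preceq C(t).
\]
The matrix $\Psi'-G$ lies between $0$ and $\Psi'$, hence $(\Psi'-G)B'=0$. Parts 2 and 1 of Lemma \ref{lem:mono} now give
\[
I_2=\ip{F(\hat C)}{\Psi'-G}\ge\ip{F(C(t))}{\Psi'-G}.
\]
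Adding $I_3$ and using part 3 with $\Psi_1B=0$, we obtain
\[
I_2+I_3\ge\ip{F(C(t))}{\Psi_1}\ge0.
\]

\emph{The terms $I_4$ and $I_5$.} Both $tG$ and $A(t)$ lie below $C_2$. Part 1, followed by part 3 with $\Psi_2B=0$, gives
\[
I_4+I_5\ge\ip{F(C_2)}{G+\lambda_2(C_2-A)}=\ip{F(C_2)}{T_2+\Psi_2}\ge\ip{F(C_2)}{T_2}.
\]
Adding the three estimates proves the lemma.
\end{proof}

\subsection{Rate-Distortion Function}

We now prove Theorem \ref{thm:main}. Fix a code of rate $r=\frac1n\log|\mathcal{M}|$ with error matrices $Q_1,Q_2$. We show that some pair $(B,B')$ satisfies
\begin{equation}\label{eq:dom}
\rho_i\le r,\qquad E_i\preceq Q_i,\qquad i=1,2.
\end{equation}

Restrict $B$ to be supported on $\cV_1+\cV_2$ and $B'$ on $\cV_1$. This leaves the attainable values of $(\rho_i,E_i)$ unchanged. An upper bound on $\rho_1$ and $\rho_2$ then bounds the diagonal entries of $B$ and $B'$, and so confines the pair to a compact set. Hence for each $\kappa>0$ the function
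\[
\sum_{i=1}^2\Big(e^{\kappa(\rho_i-r)}+\tr e^{\kappa(E_i-Q_i)}\Big)
\]
has a minimizer. At that point put
\[
s=\sum_ie^{\kappa(\rho_i-r)},\qquad\lambda_i=\frac1se^{\kappa(\rho_i-r)},\qquad\Lambda_i=\frac2se^{\kappa(E_i-Q_i)}.
\]
The gradient of the penalty function at the minimizer is $\kappa s$ times the gradient of $\cL$ with these weights. The matrices $\Psi$ and $\Psi'$ are supported on $\cV_1+\cV_2$ and on $\cV_1$. First-order optimality over the two semidefinite cones is therefore exactly \eqref{eq:kkt}.

Since $H(M|Y_i^n)\le nr$, Theorem \ref{thm:ext} gives
\[
\sum_i\Big(\lambda_i(\rho_i-r)+\tfrac12\ip{\Lambda_i}{E_i-Q_i}\Big)\le0.
\]
Equivalently, $\sum_\tau\tau e^{\kappa\tau}\le0$, where $\tau$ runs over the two numbers $\rho_i-r$ and the $2m$ eigenvalues of the matrices $E_i-Q_i$. Every term of this sum is at least $-1/(e\kappa)$, and $\tau\le\tau e^{\kappa\tau}$ for $\tau\ge0$. Hence every $\tau$ is at most $(2m+1)/(e\kappa)$. Letting $\kappa\to\infty$ and using compactness proves \eqref{eq:dom}.

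If $R$ is achievable, \eqref{eq:dom} supplies for each $\epsilon>0$ a pair with $\rho_i\le R+\epsilon$ and $\Gamma_i(E_i)\preceq D_i+\epsilon I$. A limit point as $\epsilon\to0$ shows that $R\ge R^G(D)$. \hfill$\square$

\section{The Fully Informed Encoder}

When the encoder knows all the side information, the projection can be applied directly to the error matrices of a code, one subspace at a time. This gives a second proof of case (a), with $B'=0$, and it extends to many decoders. The chain-rule bound in Step 1 is the familiar enhancement bound \cite{PDT1,UW}. The new ingredient is Step 2.

\subsection{Proof of Theorem \ref{thm:tree}}

The right side of \eqref{eq:tree} is achievable with one Gaussian description $W$, binned at rate $\max_kI(Z;W|Y_k)$ \cite{TCG}.

For the converse, identify a set $V$ with its coordinate subspace. Write $A(S)$ for a principal submatrix, and put $K_V=\cov(Z|Z_{V^c})=[K]_V$. Let $\cT$ consist of $\emptyset$ and all the sets $V_i\cap V_j$, including those with $i=j$. By the tree condition, $\cT$ is closed under intersection, and the members contained in any given member form a chain. So each nonempty $V\in\cT$ has a largest proper subset $\pi V$ in $\cT$. Put $S_V=V\setminus\pi V$. If $\cT$ is listed by increasing size, each $V$ meets the union of its predecessors exactly in $\pi V$.

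Consider the following convex program in matrices $E_V$ supported on $V$, for $V\in\cT$:
\begin{equation}\label{eq:convex}
\begin{aligned}
&\text{minimize}\quad\max_k r_k,\qquad r_k=\sum_{V\in\cT,\ \emptyset\ne V\subseteq V_k}\frac12\log\frac{|K_V(S_V)|}{|E_V(S_V)|},\\
&\text{subject to}\quad E_{\pi V}\preceq E_V\preceq K_V\ \ (V\ne\emptyset),\qquad\Gamma_k(E_{V_k})\preceq D_k.
\end{aligned}
\end{equation}

\emph{Step 1: from a code to matrices.} Given a code, let $E_V=Q(K_V)$. The order constraints in \eqref{eq:convex} hold because more side information reduces the error. By the chain rule, the Gaussian maximum entropy bound and the concavity of $\log\det$,
\[
\log|\mathcal{M}|\ge I(Z_{V_k}^n;M|Z^n_{V_k^c})=\sum_{V\in\cT,\ \emptyset\ne V\subseteq V_k}I(Z^n_{S_V};M|Z^n_{V^c})\ge nr_k.
\]

\emph{Step 2: from matrices to a test channel.} Take any matrices that satisfy the order constraints and have finite $r_k$. In order of increasing size, define
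\[
\tilde E_\emptyset=0,\qquad\tilde E_V=E_V-[E_V]_{\pi V}+\tilde E_{\pi V}.
\]
By induction $\tilde E_{\pi V}\preceq E_{\pi V}\preceq[E_V]_{\pi V}$, so $\tilde E_V\preceq E_V\preceq K_V$. Only the $\pi V$-block has changed. Therefore
\[
\tilde E_V(S_V)=E_V(S_V),\qquad[\tilde E_V]_{\pi V}=\tilde E_{\pi V}.
\]
The Schur determinant formula gives
\[
|\tilde E_V(V)|=|E_V(S_V)|\,|\tilde E_{\pi V}(\pi V)|>0,
\]
and the same factorization holds for $K_V$.

It follows that $B_V=\tilde E_V^+-K_V^+$ is positive semidefinite and has $\pi V$-block $B_{\pi V}$. These blocks have a common completion $B\succeq0$ \cite{GJSW}. To construct it, build a Gaussian vector in the order of $\cT$. At each $V$, draw the coordinates in $S_V$ from their conditional law under $\mathcal{N}(0,B_V)$ given those in $\pi V$. Set all unused coordinates to zero, and let $B$ be the covariance of the result. Then
\[
K_k\circ B=\tilde E_{V_k}\preceq E_{V_k},\qquad\tfrac12\log|I+BK_k|=r_k.
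\]

The two steps show that every code is dominated by some $B$. The compactness argument of Section V-C then gives \eqref{eq:tree}. By Step 2, the value of \eqref{eq:convex} is at least that of \eqref{eq:tree}. Choosing $E_V=K_V\circ B$ gives the opposite inequality.

\emph{Other patterns.} If the pattern is not tree-structured, there are decoders $i,j,k$ and coordinates $a\in(V_k\cap V_i)\setminus V_j$ and $b\in(V_k\cap V_j)\setminus V_i$. Take $K=I$. Require mean squared error $d<1$ for $Z_a$ at decoder $i$ and for $Z_b$ at decoder $j$, and nothing else. Quantize the two coordinates separately and send the modular sum of the indices. This achieves rate $\frac12\log\frac1d$. Any $B$ that is feasible in \eqref{eq:tree} has $B_{aa},B_{bb}\ge1/d-1$. Hence $|I+BK_k|\ge1+B_{aa}+B_{bb}>1/d$, and \eqref{eq:tree} fails. \hfill$\square$

\subsection{Proof of Corollary \ref{cor:scalar}}

Use \eqref{eq:convex} with $Z_0=X$, and write the variable attached to $\{X\}$ as $p\sigma^2$. Fix a decoder. Let $S$ be the side information it lacks, centered and whitened given $Y_i$. Up to a known term, $X=X'+\alpha^TS$, where $X'$ is independent of $S$ with variance $\sigma^2$, and $|\alpha|^2=a_i$.

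In the coordinates $(X',S)$, the error matrix of this decoder is a quadratic form
\[
(x,y)\mapsto p'\sigma^2x^2+(x\beta+y)^T\Theta_i(x\beta+y),\qquad p'\ge p,
\]
bounded above by $\sigma^2x^2+|y|^2$. The objective equals $\frac12\log\frac1{pq}$ with $q=\min_i|\Theta_i|$. Since $\Theta_i\preceq I$, we have $\Theta_i\succeq qI$. Thus
\[
q|\beta+y|^2-|y|^2\le(1-p)\sigma^2\qquad\text{for all }y.
\]
Maximizing over $y$ gives $q|\beta|^2\le\sigma^2(1-p)(1-q)$. The error in $X$ is the value of the form at $(1,\alpha)$. It is at least $p\sigma^2+q|\alpha+\beta|^2$, and hence at least the left side of \eqref{eq:scalar}.

Conversely, let $u=\alpha/|\alpha|$ and choose
\[
p'=p,\qquad\Theta_i=I-(1-q)uu^T,\qquad\beta=-u\min\Big\{|\alpha|,\ \sigma\sqrt{(1-p)(1-q)/q}\Big\}.
\]
This choice satisfies the upper bound on the form and attains the left side of \eqref{eq:scalar}. If $\alpha=0$, take $\Theta_i=I$ and $\beta=0$. \hfill$\square$

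\section{Conclusion}

Gaussian test channels attain the two-decoder rate-distortion function for every jointly Gaussian model with a fully informed encoder. For a scalar source they do so whichever parts of the side information the encoder sees. No degradedness or high-resolution assumption is needed.

Beyond the ordering \eqref{eq:label}, the hypotheses (a) and (b) enter the proof only through the choice of $G$ in \eqref{eq:interp}. For matrices, two lower bounds and two upper bounds need not admit a common intermediate point. We therefore make no claim for vector sources with a partially informed encoder, or for the general non-degraded problem with an uninformed encoder.

\appendices

\section{Proof of Lemma \ref{lem:der}}

\emph{Continuity.} Let $\xi^n$ and $\eta^n$ be independent standard Gaussian sequences, and realize
\[
Z(t)=(K-\Sigma)^{1/2}\xi(t)+\Sigma^{1/2}\eta(t)
\]
with side information $\xi^n$. The sequence $Z^n$ is $L^2$-continuous in $\Sigma$, and its law does not depend on $\Sigma$. By Lusin's theorem, $M=f(Z^n)$ is then continuous in probability. So are $\Pr(M=j\mid\xi^n)$ and $\mathbb{E}[Z^n1_{\{M=j\}}\mid\xi^n]$ for each of the finitely many values $j$. Conditional means of $Z^n$ are uniformly square integrable. Hence $\varphi$ and $Q$ are continuous in $\Sigma$, and so is $g_B$ in $C$.

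\emph{Derivative.} For $0<t<1$ the image of $C_t$ is constant. Let $\Pi$ be the projection onto it, and write $C_t=\Sigma_t\circ B$. Side information with error matrix $\Sigma_t$ is obtained by revealing $(I-\Pi)Z$ together with $J_t^{1/2}Z$ in standard Gaussian noise, where
\[
J_t=\Sigma_t^+-\Pi K^{-1}\Pi\succeq0.
\]

We use the following result of Palomar and Verd\'u \cite{PV}. For an input with finite second moments, the gradient of the mutual information of this channel with respect to $J\succ0$ is half the minimum mean square error matrix. Apply it given $(I-\Pi)Z^n$, once with and once without conditioning on $M$. Subtracting gives
\[
2\frac{d}{dt}\varphi(\Sigma_t)=\ip{Q(\Sigma_t)-\Sigma_t}{\dot J_t}.
\]
If $J_t$ is singular on $\im\Pi$, use $J_t+\epsilon\Pi$ instead and let $\epsilon\to0$ in the integrated identity. The continuity of $\varphi$ and $Q$ justifies the limit.

By Lemma \ref{lem:circ},
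\[
\frac{d}{dt}\log|I+B\Sigma_t|=\ip{C_t-\Sigma_t}{\dot J_t},\qquad\dot J_t=-C_t^+(P'-P)C_t^+.
\]
Combining the last two displays proves the lemma.

\section{Proof of Lemma \ref{lem:mono}}

\emph{Part 1.} Write $C=\Sigma\circ B$ and $\bar C=\bar\Sigma\circ B$, so that $\Sigma\preceq\bar\Sigma$. Realize the better side information as $(\bar Y,O)$. Here $\cov(Z|\bar Y)=\bar\Sigma$ and $O=JZ+\zeta$ for some matrix $J$, with $\zeta$ Gaussian, possibly degenerate, and independent of $(Z,\bar Y)$.

Let $W$ be the output of the Gaussian test channel $B$. Let $\bar e$ and $e$ be the estimation errors from $(W,\bar Y)$ and from $(W,\bar Y,O)$. For the optimal gain $N$,
\[
e=P\bar e-N\zeta,\qquad P=I-NJ.
\]
Therefore $C=P\bar CP^T+N\cov(\zeta)N^T$. By orthogonality, $P\bar C=\mathbb{E}[e\bar e^T]=C$.

Apply the same linear update, letter by letter, to the optimal estimate from $(M,\bar Y^n)$. This gives
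\[
Q(\Sigma)\preceq PQ(\bar\Sigma)P^T+N\cov(\zeta)N^T.
\]
Subtracting from the expression for $C$,
\[
CF_B(C)C=C-Q(\Sigma)\succeq P\bar C\,F_B(\bar C)\,\bar CP^T=CF_B(\bar C)C.
\]
Taking the inner product with $C^+\Delta C^+$ proves the claim.

\emph{Part 2.} We have
\[
\ip{F_B(C)}{\Delta}=\tr(\Delta C^+)-\ip{Q(\Sigma)}{C^+\Delta C^+}.
\]
Let $\Pi$ project onto $\im C$. By Lemma \ref{lem:circ},
\[
\Delta(C\circ B')^+=\Delta C^++\Delta B'\Pi=\Delta C^+.
\]
So the expression above does not change when $C$ is replaced by $C\circ B'$ with the same $\Sigma$.

\emph{Part 3.} By part 2, $\ip{F_B(C)}{\Delta}=\ip{F_0(\Sigma)}{\Delta}$. This is nonnegative because $Q(\Sigma)\preceq\Sigma$.

\end{document}
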